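\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}

\title{On the residual symmetry of rational K-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gombor's theorem that the bulk symmetry algebra $\fg$
and the residual symmetry algebra $\fh$ of an irreducible rational K-matrix
with invertible classical limit form a symmetric pair. Expanding the boundary
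Yang--Baxter equation to first order in one spectral parameter shows that the
classical limit commutes with $\fh$ and anticommutes with the orthogonal
complement of $\fh$. The theorem follows by counting dimensions. The argument
is the same for every finite dimensional boundary space, and it needs only
linear algebra and Schur's lemma. For irreducible bulk representations it also
gives the converse of the theorem.
\end{abstract}

\noindent\textit{Keywords}: boundary Yang--Baxter equation, rational K-matrix,
symmetric pair

\section{Introduction}

Reflection from an integrable boundary is described by a K-matrix, a solution
of the boundary Yang--Baxter equation (bYBE) \cite{Cherednik,Sklyanin}. In the
rational case the bulk R-matrix is invariant under a simple Lie algebra $\fg$,
and the K-matrix preserves a subalgebra $\fh$. The standard constructions of
such K-matrices start from a symmetric pair, in which $\fh$ is the fixed
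subalgebra of an involution of $\fg$. This is so for the principal chiral model
on the half-line \cite{MS}, for twisted Yangians \cite{DMS,MacKay} and for
four dimensional gauge theory \cite{BS}.

Gombor \cite{Gombor} proved that no other $\fh$ can occur if the K-matrix is
irreducible and its classical limit $K(\infty)$ is invertible. His proof, the
only one we know in this generality, has three stages. First, both spectral
parameters are scaled to infinity, and an involution is extracted from the
resulting classical bYBE (Proposition~4 and Corollary~5 of \cite{Gombor}).
Second, if the boundary space has dimension greater than one, the $1/u$
coefficient of $K(u)$ is determined (Lemma~16). This is the longest stage: it
uses the second order of the scaled equation and then one relation from every
higher order. Third, these results are substituted into the expansion of the
bYBE in a single spectral parameter, which identifies $\fh$ (Theorems~7
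and~17). For the defining representation of $\mathfrak{gl}_N$, the constraints
on $K(\infty)$ can also be read off from a pole of the explicit R-matrix
\cite[Section~3.2]{GomborMPS}.

Here we show that the first two stages can be omitted. The expansion in a single
parameter produces a family of symmetries $T^{ij}\in\fh$, whatever the $1/u$
coefficient of $K(u)$ may be. Any element of $\fg$ orthogonal to all of them
anticommutes with $K(\infty)$, whereas any element of $\fh$ commutes with it.
Since $\fh$ and $\fh^{\perp}$ have complementary dimensions, this gives the
involution and its fixed subalgebra together.

The expansion itself and the use of Schur's lemma on its leading term are taken
from \cite{Gombor}. Obtaining linear intertwining relations from the bYBE is an
older idea \cite{DM,Doikou}, and for $\mathfrak{gl}_N$ the elements $T^{ij}$
correspond to the lowest boundary charges in \cite{Doikou}. What we add is the
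passage to $\fh^{\perp}$ with the dimension count, and the observation that the
action of $\fh$ on the boundary space exists without any computation.

Section~\ref{sec:not} fixes the definitions. The theorem is proved in
Section~\ref{sec:main}, for all boundary dimensions at once.
Section~\ref{sec:sing} applies the same argument to K-matrices whose classical
limit is not invertible.

\section{Notations}\label{sec:not}

Throughout, $\fg$ is a finite dimensional complex simple Lie algebra with
Killing form $B$, and $\{X_A\}$, $\{X^A\}$ are bases dual with respect to $B$.
The index $A$ is summed when repeated, so $X=B(X^A,X)X_A$ for $X\in\fg$.
Orthogonal complements are taken with respect to $B$. We call $(\fg,\fh)$ a
\emph{symmetric pair} if $\fh=\{X\in\fg:\alpha(X)=X\}$ for an automorphism
$\alpha$ of $\fg$ with $\alpha^2=\mathrm{id}$. The case $\alpha=\mathrm{id}$
is allowed.

Fix faithful representations $\rho^{(p)}:\fg\to\End(\CC^{d_p})$, $p=1,2$. The
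only property of the R-matrices
$R^{(pq)}(u)\in\End(\CC^{d_p}\otimes\CC^{d_q})$ that we need is their behaviour
as $u\to\infty$:
\begin{equation}\label{eq:R}
R^{(pq)}(u)=1+\frac1u\,\rho^{(p)}(X^A)\otimes\rho^{(q)}(X_A)+\mathcal O(u^{-2}).
\end{equation}
Numerical subscripts label tensor factors, and identity operators on the
remaining factors are suppressed. For instance, in $R^{(12)}_{21}$ the first
factor carries $\rho^{(2)}$ and the second carries $\rho^{(1)}$.

The boundary space is $\CC^{d_B}$ with $d_B\ge1$. A linear map
$M:\CC^{d_2}\otimes\CC^{d_B}\to\CC^{d_1}\otimes\CC^{d_B}$ is written as
$M=\sum_{i,j}E_{ij}\otimes M^{ij}$, with matrix units $E_{ij}$ and
$M^{ij}\in\End(\CC^{d_B})$. For $b\in\End(\CC^{d_B})$ we put
$[b,M]=(1\otimes b)M-M(1\otimes b)$.

\begin{defn}
A \emph{K-matrix} is a family of linear maps
$K(u):\CC^{d_2}\otimes\CC^{d_B}\to\CC^{d_1}\otimes\CC^{d_B}$ which solves the
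bYBE
\begin{equation}\label{eq:bYBE}
\begin{split}
&R^{(11)}_{12}(u-v)\,K_{13}(u)\,R^{(12)}_{21}(u+v)\,K_{23}(v)\\
&\qquad=K_{23}(v)\,R^{(12)}_{12}(u+v)\,K_{13}(u)\,R^{(22)}_{21}(u-v)
\end{split}
\end{equation}
and has an expansion
\begin{equation}\label{eq:K}
K(u)=\tilde\kappa+\frac1u\,k+\mathcal O(u^{-2}).
\end{equation}
It is \emph{quasi-classical} if its classical limit $\tilde\kappa$ is
invertible. It is \emph{irreducible} if $0$ and $\CC^{d_B}$ are the only
subspaces invariant under $K^{ij}(u)$ for all $i,j,u$.
\end{defn}

For $d_B=1$ every K-matrix is irreducible. For an irreducible K-matrix, Schur's
lemma says that an operator $b\in\End(\CC^{d_B})$ with $[b,K(u)]=0$ for all $u$
is a scalar.

\begin{defn}
The \emph{residual symmetry} $\fh$ of $K(u)$ is the set of all $X\in\fg$ for
which there is an operator $b\in\End(\CC^{d_B})$, independent of $u$, with
\begin{equation}\label{eq:sym}
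\rho^{(1)}(X)K(u)-K(u)\rho^{(2)}(X)+[b,K(u)]=0\qquad\text{for all }u.
\end{equation}
\end{defn}

\section{K-matrices with invertible classical limit}\label{sec:main}

\subsection{Classification of the residual symmetries}

In \cite{Gombor} the operators $b$ are required to form a representation. This
can always be arranged.

\begin{lem}\label{lem:rep}
If $K(u)$ is an irreducible K-matrix, then $\fh$ is a subalgebra of $\fg$, and
there is a representation $\rho^{(B)}:\fh\to\End(\CC^{d_B})$ such that
\eqref{eq:sym} holds with $b=\rho^{(B)}(X)$ for every $X\in\fh$.
\end{lem}

\begin{proof}
Equation \eqref{eq:sym} says that
$(\rho^{(1)}(X)+b)K(u)=K(u)(\rho^{(2)}(X)+b)$, so its solutions $(X,b)$ form a
Lie subalgebra of $\fg\oplus\mathfrak{gl}(d_B)$. By Schur's lemma, $X$
determines $b$ up to an arbitrary scalar. Let $\rho^{(B)}(X)$ be the unique
traceless choice. Linear combinations and commutators of traceless matrices are
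traceless, so by uniqueness $\rho^{(B)}$ is linear and preserves brackets.
\end{proof}

Thus $\fh$ is the largest subalgebra for which $K(u)$ is $(\fg,\fh)$ symmetric
in the sense of \cite{Gombor}. This is the subalgebra to which Theorems~7
and~17 of that paper refer.

\begin{prop}\label{prop:main}
If $K(u)$ is an irreducible K-matrix, then $\tilde\kappa=\kappa\otimes1$ for
some $\kappa:\CC^{d_2}\to\CC^{d_1}$, and
\[
\fh\subseteq\fg_+,\qquad\fh^{\perp}\subseteq\fg_-,\qquad\text{where}\quad
\fg_\pm=\bigl\{X\in\fg:\ \kappa\rho^{(2)}(X)=\pm\rho^{(1)}(X)\kappa\bigr\}.
\]
\end{prop}

\begin{proof}
Fix $u$ and expand \eqref{eq:bYBE} in $1/v$. The constant term is
$K_{13}(u)\tilde\kappa_{23}=\tilde\kappa_{23}K_{13}(u)$, that is,
$[\tilde\kappa^{ij},K(u)]=0$. By Schur's lemma $\tilde\kappa=\kappa\otimes1$.
Hence the commutator in \eqref{eq:sym} tends to zero as $u\to\infty$, and the
limit of \eqref{eq:sym} gives $\fh\subseteq\fg_+$.

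Write $\Delta_u(X)=\rho^{(1)}(X)K(u)-K(u)\rho^{(2)}(X)$. By \eqref{eq:R},
\eqref{eq:K} and $(u\pm v)^{-1}=\pm v^{-1}+\mathcal O(v^{-2})$, comparing the
coefficients of $1/v$ on the two sides of \eqref{eq:bYBE} gives
\[
-\Delta_u(X^A)_{13}\bigl(\rho^{(1)}(X_A)\kappa\bigr)_2+K_{13}(u)k_{23}
=\Delta_u(X^A)_{13}\bigl(\kappa\rho^{(2)}(X_A)\bigr)_2+k_{23}K_{13}(u).
\]
On each side the first term collects the contributions of the two R-matrices,
and the second comes from $K_{23}(v)$. Taking the $(i,j)$ entry in the second
tensor factor, we get
\begin{equation}\label{eq:T}
\Delta_u(T^{ij})+[k^{ij},K(u)]=0,\qquad
T^{ij}:=\bigl(\rho^{(1)}(X_A)\kappa+\kappa\rho^{(2)}(X_A)\bigr)_{ij}\,X^A\in\fg .
\end{equation}
This is \eqref{eq:sym} with $b=k^{ij}$, so $T^{ij}\in\fh$. Therefore any
$X\in\fh^{\perp}$ satisfies
\[
0=B(T^{ij},X)=\bigl(\rho^{(1)}(X)\kappa+\kappa\rho^{(2)}(X)\bigr)_{ij}
\]
for all $i,j$, which means that $X\in\fg_-$.
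\end{proof}

\begin{thm}[Gombor \cite{Gombor}]\label{thm:main}
The residual symmetry $\fh$ of an irreducible quasi-classical K-matrix forms a
symmetric pair with $\fg$. More precisely, $\fh$ is the fixed subalgebra of an
involutive automorphism $\alpha$ of $\fg$ which satisfies
\begin{equation}\label{eq:alpha}
\rho^{(1)}(\alpha(X))=\kappa\,\rho^{(2)}(X)\,\kappa^{-1}\qquad
\text{for all }X\in\fg.
\end{equation}
\end{thm}

\begin{proof}
If $X\in\fg_+\cap\fg_-$, then $\rho^{(1)}(X)\kappa=0$, and so $X=0$ because
$\kappa$ is invertible and $\rho^{(1)}$ is faithful. Since $B$ is
non-degenerate, Proposition~\ref{prop:main} now gives
\[
\dim\fg=\dim\fh+\dim\fh^{\perp}\le\dim\fg_++\dim\fg_-\le\dim\fg .
\]
Equality holds throughout, so $\fh=\fg_+$ and $\fg=\fg_+\oplus\fg_-$. Let
$\alpha$ be the linear map equal to $\pm1$ on $\fg_\pm$. Its square is the
identity, its fixed space is $\fh$, and \eqref{eq:alpha} holds by the
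definition of $\fg_\pm$. The right-hand side of \eqref{eq:alpha} is a
representation of $\fg$ and $\rho^{(1)}$ is faithful, so $\alpha$ preserves
brackets.
\end{proof}

\subsection{Comments on the assumptions}

\begin{rem}
The expansion \eqref{eq:K} exists whenever $K(u)$ is rational and finite at
infinity, and the proofs in \cite{Gombor} use such an expansion to all orders.
In fact the existence of $\tilde\kappa=\lim_{u\to\infty}K(u)$ is enough. If only
the R-matrices are expanded, the calculation above gives
\[
\Delta_u(T^{ij})+\lim_{v\to\infty}\,[vK^{ij}(v),K(u)]=0\qquad\text{for every }u
\]
in place of \eqref{eq:T}. The functions $u\mapsto[b,K(u)]$ form a finite
dimensional vector space, and such a space is closed under pointwise limits.
So again $T^{ij}\in\fh$, and the rest of the proof is unchanged.
\end{rem}

\begin{rem}
Irreducibility cannot simply be dropped. In the defining representation of
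$\mathfrak{sl}(3)$ the standard R-matrix is proportional to $1+P/(6u)$, where
$P$ is the permutation operator, and every constant matrix with square $1$
solves \eqref{eq:bYBE}. Hence so does
\[
K=\mathrm{diag}(-1,1,1)\otimes E_{11}+\mathrm{diag}(1,1,-1)\otimes E_{22},
\qquad d_B=2 .
\]
The coefficients of $E_{11}$ and $E_{22}$ in $[b,K]$ vanish for every $b$.
Therefore $\fh$ is the common centralizer of the two diagonal matrices, which is
a Cartan subalgebra. An involution with this fixed subalgebra would act as $-1$
on every root space, contradicting $[E_{12},E_{23}]=E_{13}$.
\end{rem}

\section{K-matrices with non-invertible classical limit}\label{sec:sing}

Proposition~\ref{prop:main} does not assume that $\kappa$ is invertible. For
this reason it also yields a converse of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:conv}
Suppose that $\rho^{(1)}$ and $\rho^{(2)}$ are irreducible and that $K(u)$ is an
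irreducible K-matrix with $\tilde\kappa\neq0$. Then the following are
equivalent:
\begin{itemize}
\item[(i)] $K(u)$ is quasi-classical;
\item[(ii)] $(\fg,\fh)$ is a symmetric pair;
\item[(iii)] $\fh\cap\fh^{\perp}=0$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii). An involutive automorphism
preserves $B$, so its two eigenspaces are orthogonal complements of each other.
Thus (ii) implies (iii).

If (iii) holds, then $\fg=\fh+\fh^{\perp}=\fg_++\fg_-$ by
Proposition~\ref{prop:main}. For $X\in\fg_\pm$, the relation
$\kappa\rho^{(2)}(X)=\pm\rho^{(1)}(X)\kappa$ shows that $\rho^{(2)}(X)$
preserves the kernel of $\kappa$ and $\rho^{(1)}(X)$ preserves its image. The
kernel and the image are therefore $\fg$-submodules. Since $\kappa\neq0$ and
both representations are irreducible, $\kappa$ is bijective.
\end{proof}

Under these hypotheses, a K-matrix which is not quasi-classical has
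$\fh\cap\fh^{\perp}\neq0$. This subspace is an ideal of $\fh$, because $B$ is
invariant. Cartan's criterion states that a complex matrix Lie algebra with
vanishing trace form is solvable, and it applies to the image of this ideal in
the adjoint representation of $\fg$. So $\fh$ has a non-zero solvable ideal, as
was observed for a family of $\mathfrak{sl}(n)$ K-matrices in
\cite[Section~3.3]{Gombor}.

\section{Conclusion}

The symmetric pair theorem of \cite{Gombor} follows, for every finite
dimensional boundary space, from the inclusions $\fh\subseteq\fg_+$ and
$\fh^{\perp}\subseteq\fg_-$. Both are obtained from the first two terms of the
bYBE at $v=\infty$. We have not revisited the separate results of \cite{Gombor}
on the uniqueness of K-matrices and on the explicit form of the coefficient $k$,
since the theorem does not depend on them. The two inclusions remain valid when
the classical limit is singular, and they may be useful in classifying the
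K-matrices of that type.

\end{document}
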